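\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\heading}[1]{\bigskip\begin{center}#1\end{center}\nopagebreak}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Jacobson Radical of Semigroupoid Algebras\\[2pt] and Lexicographic Products}

\vspace{.3in}
ABSTRACT
\end{center}
{\small The Jacobson radical is determined for the algebra of an arbitrary open subsemigroupoid of an amenable \'etale groupoid, and hence for lexicographic products of such triangular algebras over any linear ordering. Amenability cannot be omitted. The method also shows that $\ell^1(S)$ is semisimple for every cancellative semigroup $S$.}

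\heading{1. Introduction}

Power \cite{pow} showed that the radical of a lexicographic product of upper triangular matrix algebras, over a countable linear ordering, is generated by the strictly upper triangular parts of the factors in the maximal well-ordered initial segment. These products are among the algebras $A(P)\subseteq C^*_r(G)$ associated with open subsemigroupoids $P$ of \'etale groupoids $G$. Our aim is to prove that
\[
\rad A(P)=\{a\in A(P): a(\gamma)=0\text{ for every recurrent arrow }\gamma\}
\]
for every such $P$, whenever $G$ is amenable (Theorem \ref{main}). Here an arrow is recurrent if it begins an infinite path in $P$ which is a recurrent point of the shift. The groupoid may have arbitrary isotropy and may carry a twist, no countability is assumed, and $P$ need not be triangular or be given by a cocycle. In particular the formula covers every closed algebra lying between a nuclear C*-algebra and a C*-diagonal.

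From this we obtain the radical of a lexicographic product of arbitrary triangular algebras of this kind, in terms of the radicals of the factors (Theorem \ref{lex}). Well-ordering no longer decides which factors contribute, and a finiteness condition appears. For nonamenable $G$ we still characterise semisimplicity, but we show that the formula for the radical can fail (Theorem \ref{ex}). Finally we prove that $\ell^1(S)$ is semisimple for every cancellative semigroup $S$ (Theorem \ref{semi}). This question is recorded as open, even for subsemigroups of groups, by Dales, Strauss, Zelenyuk and Zelenyuk \cite[Section 2]{dszz}.

Power's proof rests on Donsig's characterisation of semisimple triangular AF algebras by links \cite{don}, and Hudson \cite{hud} studied the radical of a limit algebra through its prime ideals. The work closest to ours is that of Mastrangelo, Muhly and Solel \cite{mms} and of Donsig, Katavolos and Manoussos \cite{dkm}. The former characterises semisimplicity for triangular subalgebras of principal groupoid algebras, and finds the radical when the subalgebra is determined by a real cocycle. The latter finds the radical of semicrossed products by $\ZZ_+^d$ in terms of recurrent points. It also allows noninvertible maps, which we do not treat. For semisimplicity in the case of free semigroups see Davidson and Katsoulis \cite{dk}.

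The doubling construction used in Lemmas \ref{link} and \ref{tower} is Donsig's, as developed in \cite{mms,dkm}, and the use of wandering sets goes back to Muhly \cite{muh}. The earlier arguments reduce to a single matrix unit or monomial, by averaging over the diagonal or over a gauge group. With general isotropy that reduction is not available. Instead we add an element of the radical to a suitable weighted shift, and bound the spectral radius of the sum from below by Fuglede--Kadison determinants in an isotropy group.

\heading{2. Semigroupoids and Lexicographic Products}

Let $G$ be a locally compact Hausdorff \'etale groupoid, with unit space $X$ and range and source maps $r,s$ (see \cite{ren}). Let $L$ be a Fell line bundle over $G$, that is, a twist. In the untwisted case the sections of $L$ are just functions. For open $V\subseteq G$ write $C_c(V)$ for the continuous sections with compact support in $V$. A \emph{bisection} is a set on which $r$ and $s$ are injective.

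An algebra norm on the convolution algebra $C_c(G)$ is \emph{admissible} if it dominates the reduced C*-norm and equals the supremum norm on $C_c(U)$ for each open bisection $U$. The main example is the reduced norm itself. Another is the $I$-norm
\[
\|a\|_I=\sup_{x\in X}\ \max\Big\{\sum_{s(\gamma)=x}|a(\gamma)|,\ \sum_{r(\gamma)=x}|a(\gamma)|\Big\}.
\]
Fix an admissible norm and let $A(V)$ be the closure of $C_c(V)$ in the completion. Each $a\in A(G)$ determines a continuous section $\gamma\mapsto a(\gamma)$ with $|a(\gamma)|\le\|a\|$. For the reduced norm this section determines $a$.

\begin{lemma}\label{syn}
Suppose that $G$ is amenable and the norm is the reduced norm, or that the norm is the $I$-norm. If $a\in A(G)$ vanishes off an open set $V$ then $a\in A(V)$.
\end{lemma}

\begin{proof}
We follow \cite[Section 4]{befpr}. In both cases there is a net of compactly supported continuous functions $h_i$, tending to $1$ uniformly on compact sets, such that pointwise multiplication by $h_i$ is contractive. In the first case take functions of positive type \cite[Lemma 4.2]{tak}, and in the second take $0\le h_i\le1$. On sections supported in a fixed compact set the norm is equivalent to the supremum norm, by a partition of unity. Hence $h_ia\to a$. Also $h_ia\in A(V)$, since $h_ia$ is a uniform limit of elements of $C_c(V)$ supported in $\supp h_i$.
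\end{proof}

By a \emph{semigroupoid} we mean an open set $P$, with $X\subseteq P\subseteq G$, which is closed under multiplication. Then $A(P)$ is a Banach algebra. By the spectral theorem for bimodules, every closed algebra between a nuclear C*-algebra and a C*-diagonal has this form, with $G$ principal and amenable (see \cite{ms} and \cite[Section 4]{befpr}).

A \emph{path} is a finite or infinite sequence $g=(g_0,g_1,\dots)$ in $P$ with $s(g_{i+1})=r(g_i)$. Give the infinite paths the product topology and let $\sigma$ be the shift $(\sigma g)_i=g_{i+1}$. An infinite path $g$ is \emph{recurrent} if each of its neighbourhoods contains $\sigma^tg$ for infinitely many $t$. Put
\[
R=\{g_0: g\text{ is a recurrent path}\},\qquad Z=P\cap\overline R,\qquad N=P\setminus Z,
\]
and call the elements of $R$ the \emph{recurrent arrows}. Units are recurrent. Since $\sigma$ preserves recurrence, every term of a recurrent path lies in $R$.

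We now describe lexicographic products, using reduced norms and minimal tensor products. Let $\Omega$ be a linearly ordered set. For each $\omega\in\Omega$ let $G_\omega$ be an amenable groupoid as above, with a twist and with compact unit space $X_\omega$. Let $P_\omega$ be a semigroupoid with $P_\omega\cap P_\omega^{-1}=X_\omega\ne P_\omega$. The open set $P_\omega^0=P_\omega\setminus X_\omega$ is then an ideal of $P_\omega$. Put
\[
A_\omega=A(P_\omega),\qquad A_\omega^0=A(P_\omega^0),\qquad C_\omega=C(X_\omega),\qquad B_\omega=A(G_\omega).
\]
Subscripts such as $<\omega$ indicate products, or tensor products, over the corresponding sets of indices. The \emph{lexicographic product} $\prod_{\omega}\star A_\omega$ is the closed span in $\bigotimes_\omega B_\omega$ of $C=\bigotimes_\omega C_\omega$ and the spaces
\[
C_{<\omega}\otimes A_\omega^0\otimes B_{>\omega},\qquad \omega\in\Omega .
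\]
When $B_\omega=C^*(A_\omega)$, as can always be arranged, this is the product defined in \cite{pow}. The factors may be triangular digraph algebras, triangular AF algebras, the disc algebra, analytic crossed products by homeomorphisms, and so on.

Let $G$ consist of the families $(\gamma_\omega)\in\prod G_\omega$ in which all but finitely many terms are units. For finite $F\subseteq\Omega$ the set $\prod_{F}G_\omega\times\prod_{\Omega\setminus F}X_\omega$, with the product topology, is declared open. Then $G$ is an amenable Hausdorff \'etale groupoid, and with the product twist its reduced C*-algebra is $\bigotimes B_\omega$. The lexicographic product is $A(P)$, where $P$ is the disjoint union of $X=\prod X_\omega$ and the open sets
\[
P[\omega]=X_{<\omega}\times P_\omega^0\times G_{>\omega}.
\]

\heading{3. The Jacobson Radical}

In this section $G$ and the admissible norm are arbitrary, $P$ is a semigroupoid and $A=A(P)$. We use two standard facts. If $aAa\subseteq\rad A$ then $a\in\rad A$. Also the spectral radius $\rho$ is unchanged on passing to $A/\rad A$, so that
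\begin{equation}\label{rho}
\rho(a)\le\dist(a,\rad A)\qquad(a\in A).
\end{equation}
Say that a set $Y\subseteq P$ is \emph{linked} if $VPV$ meets $Y$ whenever $V\subseteq P$ is open and meets $Y$.

\begin{lemma}\label{link}
Every linked set is contained in $Z$.
\end{lemma}

\begin{proof}
Let $Y$ be linked and let $V\subseteq P$ be an open set meeting $Y$. We show that $V$ meets $R$. The paths of length $n$ form a locally compact space $P^{(n)}$, and the product map $m(g)=g_{n-1}\cdots g_0$ from $P^{(n)}$ to $P$ is open.

Put $n_k=2^{k+1}-1$. We choose relatively compact open sets $W_k\subseteq P^{(n_k)}$ such that $m(W_k)$ meets $Y$, beginning with $\overline{W_0}\subseteq V$. Given $W_k$, there is a path $(w,p,w')$, with $w,w'\in W_k$ and $p\in P$, whose product lies in $Y$. Let $W_{k+1}$ be a neighbourhood of this path with compact closure contained in $W_k\times P\times W_k$.

By compactness there is an infinite path $g$ whose first $n_k$ terms form an element of $\overline{W_k}$ for every $k$. By construction the first $n_k$ terms of $\sigma^tg$ also form an element of $\overline{W_k}$ whenever $2^{k+1}$ divides $t$. Let $\mathcal U$ be an idempotent ultrafilter on the additive semigroup of positive integers \cite{hs}. It contains the set of multiples of each $2^k$, since its image in $\ZZ/2^k\ZZ$ is idempotent. Thus $h=\lim_{t\to\mathcal U}\sigma^tg$ exists, $h_0\in\overline{W_0}$, and
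\[
\lim_{t\to\mathcal U}\sigma^th=\lim_{t\to\mathcal U}\lim_{t'\to\mathcal U}\sigma^{t+t'}g=h .
\]
So $h$ is recurrent and $h_0\in V\cap R$.
\end{proof}

\begin{lemma}\label{lower}
Let $M$ be the union of the open sets $V\subseteq P$ with $C_c(V)\subseteq\rad A$. Then $P\setminus M$ is linked, and $A(N)\subseteq A(M)\subseteq\rad A$.
\end{lemma}

\begin{proof}
A partition of unity gives $C_c(M)\subseteq\rad A$, and the radical is closed. Let $V\subseteq P$ be open with $VPV\subseteq M$. For $a\in C_c(V)$ we have $aC_c(P)a\subseteq C_c(M)$, so $aAa\subseteq\rad A$ and $a\in\rad A$. Hence $V\subseteq M$. Thus $P\setminus M$ is linked, and $N\subseteq M$ by Lemma \ref{link}.
\end{proof}

The reverse inclusion needs a weighted shift which returns to a given bisection again and again, at small average cost.

\begin{lemma}\label{tower}
Let $U\subseteq P$ be an open bisection which meets $R$, and let $\epsilon>0$. There is an element $b\in A$, with $\|b\|\le1$ and vanishing off a bisection, with the following property. For arbitrarily large $n$ there is a path $(\gamma_1,p_1,\dots,\gamma_n,p_n)$ such that
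\[
\gamma_1,\dots,\gamma_n\in U\cap R\qquad\text{and}\qquad\prod_{i=1}^n|b(p_i)|\ge e^{-\epsilon n}.
\]
\end{lemma}

\begin{proof}
Suppose first that there are $\gamma\in U$ and $p\in P$ with $s(p)=r(\gamma)$ and $r(p)=s(\gamma)$. The path $(\gamma,p,\gamma,p,\dots)$ is periodic, so $\gamma\in R$. It suffices to take $b\in C_c(P)$, supported in an open bisection, with $\|b\|=|b(p)|=1$.

Suppose now that there is no such pair. For a path $h$ and $t<t'$, let $h(t,t')=h_{t'-1}\cdots h_{t+1}$. This is an arrow of $P$ from $r(h_t)$ to $s(h_{t'})$, understood to be a unit if $t'=t+1$. Fix a recurrent path $g$ with $g_0\in U$. If $t<t'$ and $g_t,g_{t'}\in U$ then
\begin{equation}\label{distinct}
s(g_t)\ne s(g_{t'})\qquad\text{and}\qquad r(g_t)\ne r(g_{t'}).
\end{equation}
The first holds because otherwise $g_t$ and $g(t,t')$ would be a pair of the excluded kind. The second follows since $U$ is a bisection.

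Let $\nu(i)$ be the exponent of $2$ in $i$. We construct times $0=t_1<t_2<\cdots$ and sections $f_0,f_1,\ldots\in C_c(P)$ of norm one. The support $K_j$ of $f_j$ will lie in an open bisection, the sets $s(K_j)$ will be pairwise disjoint, and so will the sets $r(K_j)$. At stage $k$, with $l=2^k$, we have $t_1,\dots,t_l$ and $f_0,\dots,f_{k-1}$, and the path $h=g$ satisfies
\begin{itemize}
\item[(a)] $h_{t_i}\in U$ for $i\le l$;
\item[(b)] $|f_{\nu(i)}|=1$ on a neighbourhood of $h(t_i,t_{i+1})$ for $i<l$;
\item[(c)] $s(h_0)\notin r(K_j)$ and $r(h_{t_l})\notin s(K_j)$ for $j<k$.
\end{itemize}
Stage $0$ is trivial. These conditions on $h$ are open, so at stage $k$ they also hold for $h=\sigma^tg$ for some $t>t_l$. Put $t_{l+i}=t+t_i$ for $1\le i\le l$, and let $p=g(t_l,t)$. By (c), for $g$ and for $\sigma^tg$, we have $s(p)\notin s(K_j)$ and $r(p)\notin r(K_j)$ for $j<k$. By \eqref{distinct}, $r(p)\ne s(g_0)$ and $s(p)\ne r(g_{t_{2l}})$. So we may choose $f_k$, of modulus one near $p$, such that $r(K_k)$ misses $s(g_0)$ and the earlier sets $r(K_j)$, while $s(K_k)$ misses $r(g_{t_{2l}})$ and the earlier sets $s(K_j)$. Since $\nu(l)=k$ and $\nu(l+i)=\nu(i)$ for $0<i<l$, this completes stage $k+1$.

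Put $b=\sum_{j\ge0}e^{-\epsilon j}f_j$. Each partial sum is supported in an open bisection, so $\|b\|\le1$, and $b$ vanishes off the bisection $\bigcup K_j$. Take $\gamma_i=g_{t_i}$ and $p_i=g(t_i,t_{i+1})$. Then $|b(p_i)|=e^{-\epsilon\nu(i)}$, and the lemma follows because $\sum_{i\le n}\nu(i)\le n$.
\end{proof}

The next lemma is a consequence of the multiplicativity of the Fuglede--Kadison determinant \cite{fk}. We include the short proof.

\begin{lemma}\label{det}
Let $\tau$ be a tracial state on a unital C*-algebra and let $y_1,\dots,y_n$ be elements of norm at most $1/2$. Then
\[
\log\|(1+y_n)\cdots(1+y_1)\|\ge\sum_{i=1}^n\big(\RE\tau(y_i)-\|y_i\|^2\big).
\]
\end{lemma}

\begin{proof}
For $0\le t\le1$ the element $z(t)=(1+ty_n)\cdots(1+ty_1)$ is invertible. By the trace property,
\[
\frac{d}{dt}\,\frac12\tau(\log z^*z)=\RE\tau(z^{-1}z')=\sum_i\RE\tau\big((1+ty_i)^{-1}y_i\big)\ge\sum_i\big(\RE\tau(y_i)-2t\|y_i\|^2\big).
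\]
Integrate over $[0,1]$ and use $\frac12\tau(\log z^*z)\le\log\|z\|$.
\end{proof}

\begin{lemma}\label{upper}
If $a\in A$ and $\gamma\in R$ then $|a(\gamma)|\le\dist(a,\rad A)$.
\end{lemma}

\begin{proof}
By continuity we may assume that $a\in C_c(P)$. Put $d=\dist(a,\rad A)$ and let $0<\delta<|a(\gamma)|$. We show that $\delta\le d$.

We first cut $a$ down. Write $a=a_1+\dots+a_m$, where $a_j\in C_c(P)$ has support $D_j$ contained in an open bisection. Let $\theta=(r,s):G\to X\times X$ and $J(\eta)=\{j:\theta(\eta)\in\theta(D_j)\}$. Among the arrows $\eta\in R$ with $|a(\eta)|>\delta$, choose one, $\eta_0$, for which $J=J(\eta_0)$ has fewest elements. Choose $\phi,\psi\in C_c(X)$, with values in $[0,1]$ and equal to $1$ near $r(\eta_0)$ and $s(\eta_0)$ respectively, such that $\supp\phi\times\supp\psi$ misses $\theta(D_j)$ for each $j\notin J$. Put
\[
a'=\phi a\psi=\sum_{j\in J}\phi a_j\psi .
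\]
Then $\|a'\|\le\|a\|$ and $\dist(a',\rad A)\le d$. Choose an open bisection $U\subseteq P$ containing $\eta_0$, and a section $c\in C_c(P)$ of norm one supported in an open bisection, so that on $U$ we have
\[
|a|>\delta,\qquad\phi\circ r=\psi\circ s=1,\qquad c=a/|a| .
\]
If $\eta\in U\cap R$ then $J(\eta)\subseteq J$, and so $J(\eta)=J$ by minimality. Each $D_j$ contains at most one arrow with a given source. Therefore
\begin{equation}\label{parallel}
\eta\in U\cap R,\quad a'(\xi)\ne0,\quad s(\xi)=s(\eta)\qquad\Longrightarrow\qquad r(\xi)=r(\eta).
\end{equation}

Let $\epsilon>0$, take $b$ from Lemma \ref{tower}, and for $0<\lambda\le1/(2\|a\|)$ put
\[
T=b(c+\lambda a').
\]
By \eqref{rho}, $\rho(T)\le1+\lambda d$.

For a lower bound, take a path $(\gamma_1,p_1,\dots,\gamma_n,p_n)$ as in Lemma \ref{tower} and let $x=s(\gamma_1)$. The regular representation $\pi$ at $x$ acts on $\bigoplus_yH_y$, where $H_y$ is the space of square summable sections over the arrows from $x$ to $y$. Left multiplication by $v\in L_\xi$ is an operator $u(v):H_{s(\xi)}\to H_{r(\xi)}$, which is unitary if $|v|=1$. For $f\in C_c(G)$, and also for $f=b$, we have
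\[
\pi(f)|_{H_y}=\sum_{s(\xi)=y}u(f(\xi)).
\]
The operators $u(v)$ with $s(\xi)=r(\xi)=x$ generate, on $H_x$, the reduced twisted C*-algebra $\mathcal M$ of the isotropy group at $x$. The coefficient at the identity is a tracial state $\tau$ on $\mathcal M$.

Let $w_1$ be the identity on $H_x$, and define unitaries $w_{i+1}:H_x\to H_{r(p_i)}$ by
\[
w_{i+1}=|b(p_i)|^{-1}\,u(b(p_i))\,u(c(\gamma_i))\,w_i .
\]
By \eqref{parallel}, $\pi(a')$ maps $H_{s(\gamma_i)}$ into $H_{r(\gamma_i)}$. Hence
\[
y_i=w_i^*\,u(c(\gamma_i))^*\,\pi(a')\,w_i
\]
is a finite sum of operators $u(v)$ over the isotropy group at $x$. Only the arrow $\gamma_i$ contributes to its coefficient at the identity. So $y_i\in\mathcal M$, $\|y_i\|\le\|a\|$ and $\tau(y_i)=|a(\gamma_i)|>\delta$. Since $b$ and $c$ vanish off bisections,
\[
\pi(T)w_i=|b(p_i)|\,w_{i+1}(1+\lambda y_i).
\]
Iterating, and applying Lemma \ref{det}, we obtain
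\[
\log\|T^n\|\ge-\epsilon n+\log\|(1+\lambda y_n)\cdots(1+\lambda y_1)\|\ge n\big(\lambda\delta-\lambda^2\|a\|^2-\epsilon\big).
\]
This holds for arbitrarily large $n$, and so
\[
\lambda\delta-\lambda^2\|a\|^2-\epsilon\le\log\rho(T)\le\lambda d .
\]
Let $\epsilon\to0$, divide by $\lambda$, and let $\lambda\to0$.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be a semigroupoid in a twisted locally compact Hausdorff \'etale groupoid $G$, and let $A=A(P)$.
\begin{itemize}
\item[\rm(i)] For every admissible norm,
\[
A(N)\subseteq\rad A\subseteq\{a\in A:a|_R=0\}.
\]
\item[\rm(ii)] These three sets coincide for the reduced norm if $G$ is amenable, and for the $I$-norm in all cases.
\item[\rm(iii)] For the reduced norm, and any $G$, the following are equivalent: $A$ is semisimple; $A$ is semiprime; $VPV\ne\emptyset$ for every nonempty open $V\subseteq P$; $R$ is dense in $P$.
\item[\rm(iv)] $Z$ is the largest linked subset of $P$, and $PN\subseteq N$.
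\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is given by Lemmas \ref{lower} and \ref{upper}. An element of $A$ which vanishes on $R$ vanishes off $N$, so (ii) follows from Lemma \ref{syn}.

For (iii), a semisimple algebra is semiprime. If $VPV=\emptyset$ then $aAa=0$ for all $a\in C_c(V)$, so the second condition implies the third. The third says that $P$ is linked, which implies the fourth by Lemma \ref{link}. The fourth implies the first by (i).

For (iv), the open set $M$ of Lemma \ref{lower} misses $R$, by (i). Hence $M=N$ and $Z$ is linked. It is the largest linked set by Lemma \ref{link}. Finally let $\gamma\in N$ and $p\in P$ be composable. Choose $a\in C_c(N)$ and $c\in C_c(P)$, supported in bisections and nonzero at $\gamma$ and $p$ respectively. Then $ca\in\rad A$ does not vanish at $p\gamma$, so $p\gamma\in N$.
\end{proof}

For example, let an amenable group $\Gamma$ act on a locally compact space $X$, let $S$ be any submonoid of $\Gamma$, and let $A$ be the closed span of the monomials $u_tf$, for $t\in S$ and $f\in C_0(X)$, in the crossed product. An element of $A$ with Fourier series $\sum u_tf_t$ lies in the radical if and only if $f_{t_0}(x)=0$ for every recurrent point $(x,t_0,t_1,\dots)$ of the map
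\[
(x,t_0,t_1,\dots)\mapsto(t_0x,t_1,t_2,\dots)
\]
on $X\times S^{\NN}$. For $S=\ZZ_+$ this is the criterion of \cite{dkm}, because a recurrent point of a map is recurrent for each of its powers.

\heading{4. The Radical of a Lexicographic Product}

We return to the factors $A_\omega$ of Section 2. Let $\Omega_1$ be the maximal well-ordered initial segment of $\Omega$, and define ideals of the diagonals by
\[
I_\omega=\{f\in C_\omega:A_\omega^0f\subseteq\rad A_\omega\}.
\]
Since $\rad A_\omega\subseteq A_\omega^0$, we have $I_\omega=C_\omega$ exactly when $\rad A_\omega=A_\omega^0$. Let $\Omega_0$ be the set of those $\omega\in\Omega_1$ which have only finitely many predecessors $\mu$ with $I_\mu\ne C_\mu$.

\begin{theorem}\label{lex}
The Jacobson radical of $A=\prod_{\omega\in\Omega}\star A_\omega$ is the closed span of the spaces
\[
\Big(\bigotimes_{\mu<\omega}I_\mu\Big)\otimes\rad A_\omega\otimes B_{>\omega},\qquad\omega\in\Omega_0 .
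\]
In particular $A$ is semisimple if $\Omega$ has no first element. Also $A=C+\rad A$ if and only if $\Omega$ is well-ordered and $\rad A_\omega=A_\omega^0$ for all $\omega$.
\end{theorem}

\begin{proof}
Let $R_\omega,Z_\omega,N_\omega$ be the sets associated with $P_\omega$, and put $Z_\omega^0=Z_\omega\cap P_\omega^0$. By Theorem \ref{main}, $\rad A_\omega=A(N_\omega)$, and $I_\omega=C_0(O_\omega)$ where $O_\omega$ is the interior of $X_\omega\setminus s(Z_\omega^0)$. Also $\rad A=A(N)$, so we must compute $N\cap P[\omega]$.

First we show that $\bigcup_{\omega\notin\Omega_1}P[\omega]$ is linked, and so lies in $Z$. Let $V$ be a neighbourhood of $\gamma\in P[\omega]$, where $\omega\notin\Omega_1$. As $\Omega\setminus\Omega_1$ has no first element, there is an index $\mu<\omega$ outside $\Omega_1$ such that $\gamma$ stays in $V$ when its $\mu$-coordinate is replaced by any unit. Choose $\xi\in P_\mu^0$. Let $\gamma',\gamma''$ be obtained from $\gamma$ by changing the $\mu$-coordinate to $s(\xi),r(\xi)$ respectively, and let $p$ be obtained from $\gamma^{-1}$ by changing it to $\xi$. Then $p\in P[\mu]$ and $\gamma''p\gamma'\in VPV\cap P[\mu]$.

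Next, for each $\mu$ the set $Y_\mu=X_{<\mu}\times Z_\mu^0\times G_{>\mu}$ is linked, and so lies in $Z$. Let $V$ be a neighbourhood of $\gamma\in Y_\mu$. Choose an open set $W\subseteq P_\mu^0$ containing $\gamma_\mu$ such that $\gamma$ stays in $V$ when its $\mu$-coordinate varies in $W$. Since $Z_\mu$ is linked, it meets $WP_\mu W$, and hence it meets
\[
(WP_\mu W)P_\mu(WP_\mu W)\subseteq WP_\mu^0W .
\]
So $\beta\xi\alpha\in Z_\mu^0$ for some $\alpha,\beta\in W$ and $\xi\in P_\mu^0$. Form $\gamma',\gamma'',p$ as before, with $\mu$-coordinates $\alpha,\beta,\xi$. Then $\gamma''p\gamma'\in VPV\cap Y_\mu$.

Now fix $\omega\in\Omega_1$. Let $E$ be the set of $\gamma\in P[\omega]$ such that either $\gamma_\omega\in Z_\omega^0$, or $\gamma_\mu\in s(Z_\mu^0)$ for some $\mu<\omega$. We claim that
\[
R\cap P[\omega]\subseteq E\subseteq Z .
\]
Let $\gamma\in E$. In the first case $\gamma\in Y_\omega$. In the second case $p\gamma\in Y_\mu$ for some $p\in P[\mu]$, and so $\gamma\in Z$ by Theorem \ref{main}(iv).

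For the other inclusion let $g$ be a recurrent path with $g_0\in P[\omega]$. Since the indices up to $\omega$ are well-ordered, there is a least $\mu\le\omega$ such that some $g_i$ lies in $P[\mu]$. The $\mu$-coordinates of the $g_i$ then form a recurrent path in $P_\mu$, and its first term which is not a unit is some $\xi\in R_\mu\cap P_\mu^0$. If $\mu=\omega$ then $(g_0)_\omega=\xi$, and if $\mu<\omega$ then $(g_0)_\mu=s(\xi)$. Thus $g_0\in E$, proving the claim.

It follows that $N\cap P[\omega]$ is the interior of
\[
P[\omega]\setminus E=\prod_{\mu<\omega}\big(X_\mu\setminus s(Z_\mu^0)\big)\times N_\omega\times G_{>\omega}.
\]
This interior is $\prod_{\mu<\omega}O_\mu\times N_\omega\times G_{>\omega}$ if $\omega\in\Omega_0$, and is empty otherwise. This gives the formula. If $\Omega$ has no first element then $\Omega_0$ is empty. Finally, $A=C+\rad A$ means that $N$ contains every $P[\omega]$, which happens exactly when $\Omega=\Omega_1$ and $N_\omega=P_\omega^0$ for all $\omega$.
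\end{proof}

Suppose that $\rad A_\omega=A_\omega^0$ for all $\omega\in\Omega_1$, as for matrix algebras. Let $A'$ and $A''$ be the lexicographic products over $\Omega_1$ and its complement. The formula shows that $\rad A$ is the kernel of the completely contractive idempotent homomorphism of $A$ onto $(A'\cap A'^*)\otimes A''$ given by the diagonal expectation of $A'$. So $A/\rad A$ is completely isometrically isomorphic to that tensor product, and we recover \cite[Theorem 3]{pow}.

By contrast, let $\Omega$ be any infinite ordinal and let every factor be the direct sum of the upper triangular $2\times2$ matrices and the disc algebra. Every factor has nonzero radical and every $I_\omega$ is nonzero, yet only the finite ordinals contribute to $\rad A$.

\heading{5. Amenability}

By Theorem \ref{main}(i) the radical has support $N$ for every $G$. It is natural to ask whether, for the reduced norm, it is always the smallest or always the largest ideal with this support. Neither is true. We adapt the group bundles of Higson, Lafforgue and Skandalis \cite{hls}.

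\begin{theorem}\label{ex}
There is a second countable Hausdorff \'etale groupoid with compact unit space $X$, and a semigroupoid $P$ with $P\cap P^{-1}=X$, such that for the reduced norm both inclusions in Theorem \ref{main}(i) are strict.
\end{theorem}

\begin{proof}
It is enough to make each inclusion strict in some example, and then take the disjoint union. Let $\Lambda=SL_3(\ZZ)$ and let $\Lambda_k$ be the kernel of reduction modulo $2^k$. Since $\Lambda$ has property (T), $C^*(\Lambda)$ contains a central projection which acts in every unitary representation as the projection onto the invariant vectors \cite{aw}. Let $\Gamma=\bigoplus_{j\in\ZZ}\Lambda$ and $W=\Gamma\rtimes\ZZ$, where the generator $u$ of $\ZZ$ shifts the $j$th summand to the $(j+1)$th.

Let $X=(\NN\times\ZZ)\cup\{\infty\}$ be the one point compactification of the discrete set $\NN\times\ZZ$. Let $\Gamma$ act trivially on $X$ and let $u(k,n)=(k,n+1)$. Given positive integers $l_k$, put $K_\infty=\{1\}$ and
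\[
K_{(k,n)}=\bigoplus_{n\le j<n+l_k}\Lambda_k\subseteq\Gamma .
\]
Then $wK_xw^{-1}=K_{wx}$ for $w\in W$. For $w\ne1$ the set $\{x:w\in K_x\}$ is a finite subset of $\NN\times\ZZ$, and so is open and closed. Hence the quotient $G=\{(wK_x,x):w\in W,\ x\in X\}$ of the transformation groupoid is Hausdorff and \'etale.

The map $W\to\ZZ$ defines a degree on $G$. Let $P$ consist of the units and the arrows of positive degree. Every arrow of $P$ at $\infty$ is recurrent. A path which begins with an arrow of positive degree at the isolated point $(k,n)$ never returns to that point. So $N$ is the set of arrows of positive degree which are not at $\infty$.

The group $W$ is represented by unitaries in $C_r^*(G)$. Let $q_j\in C^*_r(G)$ be the image of the above projection for the $j$th summand. Then $uq_ju^*=q_{j+1}$, and $q_j$ commutes with $\Gamma$ and $C(X)$. The regular representations $\pi_\infty$ at $\infty$ and $\pi_k$ at $(k,0)$, $k\in\NN$, are jointly faithful. Since $\Lambda$ is infinite, $\pi_\infty(q_j)=0$. The space of $\pi_k$ is $\bigoplus_nH_{(k,n)}$, and $\Gamma$ acts on $H_{(k,n)}$ by the regular representation of $\Gamma/K_{(k,n)}$. So a product $q_{j_1}\cdots q_{j_m}$ is nonzero on $H_{(k,n)}$ exactly when $n\le j_i<n+l_k$ for all $i$. The element $a=uq_0$ lies in $A=A(P)$ and vanishes on $R$.

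Take $l_k=k$. Then $a^m=u^mq_{1-m}\cdots q_{-1}q_0$ has norm one for every $m$. So $a\notin\rad A$ and the second inclusion is strict.

Take instead $l_k=1$. Then $q_iq_j=0$ for $i\ne j$. For $f\in C(X)$, $w\in\Gamma$ and $m\ge0$,
\[
a(fwu^m)a=ufw\,q_0q_{m+1}\,u^{m+1}=0 .
\]
Hence $aAa=0$ and $a\in\rad A$. But $\|\pi_k(a)\|=1$ for all $k$, whereas each element of $C_c(N)$ is annihilated by $\pi_k$ for large $k$. So $a\notin A(N)$ and the first inclusion is strict.
\end{proof}

\heading{6. Semigroup Algebras}

If $G$ is a group then every arrow of $P$ is recurrent. So Theorem \ref{main} shows that, for any submonoid $S$ of any group, both $\ell^1(S)$ and the closed span of $S$ in the reduced group C*-algebra are semisimple. For $\ell^1(S)$ the embedding in a group can be dispensed with. The relation $\sim$ below is the reversive congruence used by Okni\'nski \cite{okn}.

\begin{theorem}\label{semi}
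If $S$ is a cancellative semigroup then $\ell^1(S)$ is semisimple.
\end{theorem}

\begin{proof}
If $S$ has no identity then adjoining one preserves cancellation and embeds $\ell^1(S)$ as an ideal. So assume that $S$ is a monoid. Let $a$ be finitely supported and let $v\in S$. It suffices to show that $|a(v)|\le d$, where $d=\dist(a,\rad\ell^1(S))$, and we may assume that $a(v)>0$.

Write $t\perp v$ if $tS\cap vS=\emptyset$, and $t\sim v$ if $txS\cap vxS\ne\emptyset$ for all $x\in S$. Both relations persist when $t$ and $v$ are multiplied on the right by the same element, and if $t\not\sim v$ then $tx\perp vx$ for some $x$. Replacing $a,v$ by $a\delta_x,vx$ preserves the coefficient $a(v)$ and does not increase $d$. After finitely many such replacements, every $t\in\supp a$ satisfies $t\sim v$ or $t\perp v$. Let $a'$ be the restriction of $a$ to $\{t:t\sim v\}$.

Let $X$ be the set of maximal filters of nonempty right ideals of $S$. Consider the bijections between right ideals which commute with right multiplication. Their germs at points of $X$ form a discrete groupoid $G$, two maps having the same germ at $\chi$ if they agree on a member of $\chi$. Left multiplication by $t$ has a germ $[t,\chi]$, with source $\chi$ and with range the maximal filter $t\chi$ generated by $\{tE:E\in\chi\}$. By left cancellation $\chi\mapsto t\chi$ is injective. By right cancellation distinct elements $t$ have distinct germs at $\chi$.

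If $t\perp v$ then $t\chi\ne v\chi'$ for all $\chi,\chi'$. If $t\sim v$ then $t\chi=v\chi$. Indeed, for $E,E'\in\chi$ choose $x\in E\cap E'$. Then $tE\cap vE'\supseteq txS\cap vxS\ne\emptyset$, and the two filters are equal by maximality.

Fix $\chi$, and let $H_y$ be the $\ell^2$-space on the arrows from $\chi$ to $y$. The injections $\eta\mapsto[t,r(\eta)]\eta$ define a contractive representation $\pi$ of $\ell^1(S)$ on $\bigoplus_yH_y$. Put $T=\delta_v+\lambda a$, where $0<\lambda\le1/(2\|a\|)$. A word of length $n$ in $\supp a$ which contains a letter $t\perp v$ cannot carry $\chi$ to $v^n\chi$. For the letters to the left of the leftmost such $t$ act on $X$ as $v$ does, and cancelling them would give an equation $t\chi'=v\chi''$. Hence the compression of $\pi(T)^n$ from $H_\chi$ to $H_{v^n\chi}$ is
\[
\pi(\delta_v+\lambda a')^n|_{H_\chi}=w_{n+1}(1+\lambda y_n)\cdots(1+\lambda y_1),
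\]
where $w_i:H_\chi\to H_{v^{i-1}\chi}$ is the unitary induced by $v^{i-1}$, and $y_i=w_{i+1}^*\pi(a')w_i$. Each $y_i$ lies in the reduced C*-algebra of the isotropy group at $\chi$, has trace $a(v)$, and has norm at most $\|a\|$. By Lemma \ref{det} and \eqref{rho},
\[
\lambda a(v)-\lambda^2\|a\|^2\le\log\rho(T)\le\log(1+\lambda d)\le\lambda d .
\]
Divide by $\lambda$ and let $\lambda\to0$.
\end{proof}

The proof uses completeness, and it does not settle the companion question in \cite{dszz} for the algebra $\mathbb CS$.

\end{document}
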